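# Turnstile streaming versus linear sketching: short proofs of the Kallaugher–Price theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallaugher and Price proved that every deterministic turnstile streaming algorithm can be converted into a linear sketch, explicitly and in small space. We give a short proof with the same bounds. It runs the algorithm on one fixed stream and reads off the sketch in one greedy pass.

They also proved that randomized streaming algorithms can be exponentially more efficient than linear sketches on binary or box-constrained streams. We give a self-contained proof that uses only basic facts about entropy. It improves their sketching lower bound from $\widetilde\Omega(n^{1/3})$ to $\widetilde\Omega(n^{1/2})$, and to $\widetilde\Omega(n)$ if the streaming algorithm may use polylogarithmic space.

## 1. Introduction

A *stream* is a sequence of updates $(i,\Delta)\in[n]\times\mathbb Z$. Its *frequency* is the sum of the vectors $\Delta e_i$. A *problem* specifies the valid outputs for each frequency vector. There may be several, so approximation and promise problems are included.

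A streaming algorithm consists of an initial state, a transition function and an output function. Following [KP20], a *linear sketching algorithm* is one whose state is $\phi(x)$, where $x$ is the current frequency and $\phi$ is a homomorphism from $\mathbb Z^n$ to an abelian group. A randomized sketch chooses $\phi$ at random. Randomized algorithms must succeed with probability $2/3$. Logarithms are binary, and we assume $n\ge2$ and $s\ge1$.

### Results

The first theorem is the main equivalence theorem of Kallaugher and Price [KP20, Theorem 2 of the arXiv version].

**Theorem 1.** *Suppose a deterministic algorithm $\mathcal A$ solves a problem $P$ on all streams, using $s$ bits between updates and space $S$ during updates and recovery. Then $P$ has a linear sketching algorithm that stores $s$ bits between updates and uses space $O(S+s\log n)$ during updates and recovery.*

The reduction is uniform. It needs only $n$, $s$ and the ability to run $\mathcal A$.

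The second theorem strengthens their separations for bounded streams. It covers two settings.

- **Binary:** the frequency always lies in $\{0,1\}^n$. In the bounds below, take $M=1$.
- **Box:** the frequency always lies in $[-(2M-1),\,2M-1]^n$ and ends in $[-M,M]^n$.

**Theorem 2.** *In each setting, for all $n$ and $M$, there are explicit promise problems with one-bit answers that satisfy the following bounds.*

| | Bits needed by every randomized linear sketch | Bits used by a randomized streaming algorithm |
|---|---|---|
| (a) | $\Omega(\sqrt n/\log^{3/2}n)$ | $O(\log n\cdot\log 2M)$ |
| (b) | $\Omega(n/\log^5 n)$ | $O(\log^4 n\cdot\log 2M)$ |

### Previous work

Ganguly [Gan08] gave a non-explicit reduction from deterministic streaming to sketching. Li, Nguyen and Woodruff [LNW14] treated randomized algorithms, and Ai, Hu, Li and Woodruff [AHLW16] treated strict turnstile streams. These reductions do not compute the sketch in small space, which is the point of Theorem 1. Recently, Jiang, Liu and Yu [JLY26] transferred sketching lower bounds to algorithms for streams of polynomial length.

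Kallaugher and Price proved Theorem 2(a) with the weaker lower bound $\Omega((n/\log n)^{1/3})$. They derived it from a Fourier-analytic communication lower bound of Kallaugher, Kapralov and Price [KKP18]. Separations under restrictions on deletions appear in [JW18, CCMW26].

We know of no proof of Theorem 1 other than the one in [KP20], and of no earlier improvement of their lower bound for these separations. Their algorithms for triangle counting are separate results, which we do not revisit.

### What is new

For Theorem 1 we keep three ideas from [KP20]: repeating loops of the automaton, taking a quotient by triangular relations, and carrying at the lowest coordinate first. The main parts of their proof are replaced as follows.

| [KP20, Section 7] | This paper |
|---|---|
| Test streams built adaptively from the current moduli | One stream, depending only on $n$ and $s$ |
| A backtracking search that overwrites earlier moduli and streams | One greedy choice per coordinate |
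| A recursively defined addition, with the group laws verified by induction | The quotient $\mathbb Z^n/L$ |
| An induction over families of padded streams, to subtract loops | The identity $-v=(K-1)v-Kv$ |

The key observation is that a single set $D$, whose elements have $O(s\log n)$-bit descriptions, contains every box to which we need to apply the pigeonhole principle. We can therefore fix all the collisions before choosing any relation. Our test stream has length $n^{O(s)}$. We do not optimize this length or the running time, neither of which appears in the theorem.

For Theorem 2 we keep the algorithmic idea of [KP20] but change the problem so that all its pointers are copies of one string. Linearity then reduces the lower bound to the chain rule for entropy. No communication lower bound or hypercontractive inequality is needed.

Sections 2 and 3 are independent, and neither uses a result from the papers above.

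## 2. Proof of Theorem 1

For $x\in\mathbb Z^n$, let $\kappa(x)$ be the stream that inserts the nonzero coordinates of $x$ in order, with one update each. Define

$$
D=\Big\{x\in\mathbb Z_{\ge0}^n:\ \prod_{i=1}^n(x_i+1)\le 2^{s+1}\Big\}.
$$

We store vectors as sorted lists of their nonzero coordinates and values. A vector in $D$ has at most $s+1$ nonzero coordinates, and their values have total length $O(s)$. It therefore takes $O(s\log n)$ bits. We can enumerate $D$ in that space by trying all bit strings of this length or less. Fix this order on $D$.

### 2.1 One test stream

Let $W$ be the following stream, whose frequency is zero.

1. For each $i\in[n]$, perform $2^s$ updates $(i,+1)$ and then $2^s$ updates $(i,-1)$.
2. For each $x\in D$, perform $\kappa(x)$ and then $\kappa(-x)$.

Run $\mathcal A$ on $W$. For $x\in D$, let $c(x)$ be its state in part 2 between $\kappa(x)$ and $\kappa(-x)$. The frequency at that moment is $x$. Call $x-y$ a *collision difference* if $x,y\in D$ and $c(x)=c(y)$.

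**Lemma 3.** *Let $x,b\in\mathbb Z^n$. If $x-b$ is an integer combination of collision differences, then the output of $\mathcal A$ on $W\kappa(b)$ is valid for $x$.*

*Proof.* A *loop* is a segment of $W$ at whose two ends $\mathcal A$ is in the same state. Let $\Lambda$ be the set of nonnegative integer combinations of frequencies of loops.

We claim that $\Lambda$ is a group. By the pigeonhole principle, each run of $2^s$ identical updates in part 1 contains a loop of length between $1$ and $2^s$. With $K=(2^s)!$, it follows that $\pm Ke_i\in\Lambda$ for all $i$, and so $K\mathbb Z^n\subseteq\Lambda$. Hence $v\in\Lambda$ implies $-v=(K-1)v-Kv\in\Lambda$.

Every collision difference is, up to sign, the frequency of a loop. Thus $x-b\in\Lambda$. Inserting a copy of a loop at the point where it begins does not change any later state. By such insertions we obtain a stream $W'$ that has frequency $x-b$ and reaches the same state as $W$. Then $W'\kappa(b)$ has frequency $x$ and produces the same output as $W\kappa(b)$. ∎

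### 2.2 One greedy pass

For $i=1,\dots,n$ in turn, we choose a vector $r^{(i)}$ and a positive integer $a_i$. Call a collision difference $r$ a *candidate for $i$* if

$$
|r_j|<a_j\ \text{ for } j<i,\qquad r_i>0,\qquad r_j=0\ \text{ for } j>i. \tag{1}
$$

A candidate exists, because two of the vectors $0,e_i,\dots,2^se_i\in D$ have the same value of $c$. Let $r^{(i)}$ be a candidate whose $i$th coordinate is smallest, and let $a_i$ be that coordinate. Break ties by the order on $D\times D$.

Let $L$ be the group generated by $r^{(1)},\dots,r^{(n)}$, and let $B=\prod_i\{0,\dots,a_i-1\}$.

**Lemma 4.** $|B|=\prod_i a_i\le2^s$.

*Proof.* Suppose not. Shorten the sides of $B$ one unit at a time, keeping the corner at the origin. Each step at most halves the size, so we meet a box $B'\subseteq B$ with $2^s<|B'|\le2^{s+1}$. By the definition of $D$, we have $B'\subseteq D$. Hence two distinct points $x,y\in B'$ satisfy $c(x)=c(y)$.

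Let $i$ be the last coordinate where they differ, say with $x_i>y_i$. Since $|x_j-y_j|<a_j$ for all $j$, the vector $x-y$ is a candidate for $i$ whose $i$th coordinate is less than $a_i$. This contradicts the choice of $a_i$. ∎

### 2.3 Carrying

Suppose $z\in\mathbb Z^n$ satisfies

$$
-a_j\le z_j<2a_j\qquad\text{for all }j. \tag{2}
$$

Call $j$ *bad* if $z_j\notin[0,a_j)$. A *carry* takes the least bad index $i$ and adds or subtracts $r^{(i)}$ so that $i$ is no longer bad.

**Lemma 5.** *Repeated carrying preserves (2) and ends at a point of $B$. Every coset of $L$ contains exactly one point of $B$.*

*Proof.* A carry at $i$ leaves the coordinates above $i$ unchanged. Each coordinate $j<i$ was in $[0,a_j)$ and moves by less than $a_j$, so (2) is preserved. The nonnegative integer $\sum_{j\text{ bad}}2^j$ strictly decreases, so the process ends.

If $b\in B$, then $b\pm e_i$ satisfies (2). Starting from $0$ and taking unit steps, we conclude that every coset meets $B$. Finally, by (1), if a vector of $L$ has its last nonzero coordinate at $i$, then that coordinate is a multiple of $a_i$. Such a vector cannot be the difference of two points of $B$. ∎

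### 2.4 The algorithm

The sketch is the quotient homomorphism $\phi:\mathbb Z^n\to\mathbb Z^n/L$. We represent $\phi(x)$ by the point $b\in B$ congruent to $x$.

- **Storage.** Between updates, keep only the integer $b_1+a_1b_2+a_1a_2b_3+\cdots$. By Lemma 4 it fits in $s$ bits.
- **Updates.** To add $\pm e_i$, or another sketch $b'$, form $b\pm e_i$ or $b+b'$ and carry. For a general update $(i,\Delta)$, compute $\phi(\Delta e_i)$ by doubling and adding along the binary digits of $\Delta$, and add it to $b$.
- **Recovery.** Run $\mathcal A$ on $W\kappa(b)$. The output is valid by Lemma 3.

It remains to check that the working space is $O(S+s\log n)$. In that space we can generate $W$ and simulate $\mathcal A$ on it, and hence evaluate $c$. Given $a_1,\dots,a_{i-1}$, we find $r^{(i)}$ and $a_i$ by trying all pairs in $D$. This search does not use the earlier vectors $r^{(j)}$.

At the start of each operation we compute $a_1,\dots,a_n$ in order, recording only those greater than $1$. By Lemma 4 there are at most $s$ of these, and with their indices they take $O(s\log n)$ bits. We recompute $r^{(i)}$ whenever a carry needs it.

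By (1), a coordinate $j$ with $a_j=1$ is changed only by a carry at $j$, which sets it to zero. So the vector being carried always has at most $s+1$ nonzero coordinates. By (2) and Lemma 4, it takes $O(s\log n)$ bits. This proves Theorem 1. ∎

### 2.5 Total functions

Kallaugher and Price also show that, for total functions, correctness on streams of length $n+2s+2$ suffices. This follows by changing $c$.

**Corollary 6.** *If $P$ is a total function $f$ on $\mathbb Z^n$, Theorem 1 holds even if $\mathcal A$ works only on streams of length at most $n+s+1$.*

*Proof.* Let $c(x)$ be the state reached on the stream $\kappa(x)$ alone, and construct the sketch as before. Suppose $c(x)=c(y)$. For every $z\in\mathbb Z^n$, the streams $\kappa(x)\kappa(z)$ and $\kappa(y)\kappa(z)$ have length at most $n+s+1$ and give the same output. Thus $f(x+z)=f(y+z)$, so $x-y$ is a period of $f$. The periods form a group, so $f$ is constant on cosets of $L$. For recovery, run $\mathcal A$ on $\kappa(b)$. ∎

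## 3. Proof of Theorem 2

Three ideas in the algorithm come from [KP20]: masking a pointer with a data bit, starting from the word that finishes first, and recording minima and maxima. The parity promise is that of Boolean hidden matching and hypermatching [GKKRW07, VY11], with shifts in place of arbitrary matchings (compare [Gav16]).

In the lower bound, multiplying conditional biases is a standard device; see, for example, [AN21]. Sending several sketches for the receiver to combine also appears in [BSV26].

### 3.1 The problem

We treat both settings at once by writing each coordinate as $x_i=\mu+R\xi_i$. Take $(\mu,R)=(\frac12,\frac12)$ in the binary setting and $(\mu,R)=(0,M)$ in the box setting. In both cases $|\xi_i|<2$ throughout the stream. We describe an instance by its final values $\xi_i\in\{\pm1\}$.

Fix $t\ge2$ and $N=2^\ell$, and put $d=t\ell+2$. Part (a) needs only $t=2$. For $k\in[N]^t$, let $p(k)\in\{\pm1\}^d$ consist of $(+1,-1)$ followed by a binary encoding of $k$.

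An instance is specified by shifts $k\in[N]^t$, strings $z_1,\dots,z_t\in\{\pm1\}^{2N}$, and an answer $\tau\in\{\pm1\}$. Put

$$
y_u=\prod_{j=1}^t z_{j,u+k_j},\qquad w_u=\tau y_u\qquad(u\in[N]).
$$

For each $(j,v)\in[t]\times[2N]$, the instance contains:

- a *word* of $d$ coordinates, equal to $z_{j,v}\,p(k)$;
- a *tag* of one coordinate, equal to $w_{v-k_j}$ if $v-k_j\in[N]$, and to $+1$ otherwise.

This uses $2tN(d+1)$ coordinates. The task is to output $\tau$. On vectors not of this form, either answer is valid.

For $u\in[N]$, call the $t$ words $(j,u+k_j)$, $j\in[t]$, a *team*. The $N$ teams are disjoint. One whole word reveals $k$, after which any single coordinate of a word $(j,v)$ reveals $z_{j,v}$. So $\tau$ is determined by one word of a team, its tag, and one coordinate of each of its teammates.

### 3.2 The streaming algorithm

**Lemma 7.** *The problem has a streaming algorithm using $O(t^2d\log 2M)$ bits.*

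*Proof.* To *watch* a coordinate from some time on, record its net change since that time, together with the minimum and maximum of this change. This takes $O(\log 2M)$ bits.

If $\xi_i$ ends at least $1$ above a value it had while watched, then its final value is $+1$, since otherwise that earlier value was at most $-2$. Symmetrically, if it ends at least $1$ below such a value, its final value is $-1$. In particular, we learn the final value whenever the sign of $\xi_i$ (in $\{-,0,+\}$) differs from its final sign at some watched time.

A *trial* picks a uniformly random $(j,v)$ and tracks that word and its tag exactly. Whenever the sign pattern of the word changes, the trial drops all watches. If the new pattern is $\pm p(k')$ with $v-k'_j\in[N]$, it starts watching all coordinates of the $t-1$ teammates specified by $k'$. At the end, it outputs $\tau$ if the word belongs to a team and it has learned a coordinate of every teammate. Otherwise it abstains. A trial never errs, and it uses $O(td\log 2M)$ bits.

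Say that a word *settles* when its sign pattern changes for the last time. Every word does settle, since its first two signs are initially equal and finally different. Distinct words settle at distinct times.

Suppose the chosen word is the first of its team to settle. From then on, the trial watches the true teammates. Each of them still has a coordinate with the wrong sign at some watched time, so the trial succeeds.

Exactly $N$ of the $2tN$ words are first in their teams. Hence $4t$ independent trials all abstain with probability at most $(1-\frac1{2t})^{4t}<\frac13$. ∎

### 3.3 The lower bound

We use the standard estimate that a random sign $X$ with mean $\beta$ satisfies

$$
\beta^2/2\ \le\ 1-H(X)\ \le\ \beta^2. \tag{3}
$$

Indeed, $1-H(X)=\sum_{i\ge1}\beta^{2i}/(2i(2i-1)\ln2)$. The coefficients of this series are positive, they sum to $1$, and the first exceeds $1/2$.

**Lemma 8.** *Every linear sketch for the problem uses $s\ge N^{1-1/t}/(17d)$ bits, even if its randomness is free.*

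*Proof.* Choose $k,z_1,\dots,z_t,\tau$ independently and uniformly. By averaging, fix the algorithm's randomness so that it succeeds with probability at least $2/3$ on this distribution.

*Step 1: use linearity.* For $j\in[t]$, $b\in[d]$ and $\varepsilon\in\{\pm1\}$, define a vector $V_{j,b,\varepsilon}$ as follows. It has entry $\mu+R\varepsilon z_{j,v}$ at position $b$ of word $(j,v)$, for each $v$, and is zero elsewhere. It is the frequency of an allowed stream, so its sketch takes $s$ bits.

Let $Y_j$ be the list of the $2d$ sketches $\phi(V_{j,b,\varepsilon})$, and let $Y=(Y_1,\dots,Y_t)$. Then $Y_j$ has $m=2ds$ bits and depends only on $z_j$. The input vector is

$$
x=\sum_{j,b}V_{j,b,\,p(k)_b}+(\text{the tag coordinates}),
$$

and the tags depend only on $(k,w)$. By linearity, $(Y,k,w)$ determines $\phi(x)$, and hence the output. Fano's inequality and (3) with $\beta=1/3$ give

$$
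I(\tau;Y,k,w)\ge 1/18. \tag{4}
$$

*Step 2: bound the biases in one string.* Let $\beta_{j,v}=\mathbb E[z_{j,v}\mid Y_j,z_{j,<v}]$. By (3) and the chain rule,

$$
\sum_{v=1}^{2N}\mathbb E\,\beta_{j,v}^2\ \le\ 2\sum_{v=1}^{2N}\big(1-H(z_{j,v}\mid Y_j,z_{j,<v})\big)\ =\ 2I(z_j;Y_j)\ \le\ 2m. \tag{5}
$$

*Step 3: multiply the biases.* Fix $u$ and $k$, and condition on $(Y_j,z_{j,<u+k_j})$ for all $j$. These data determine $Y$ and $y_{<u}$. The strings $z_j$ remain independent, because each is conditioned only on a function of itself. So the conditional mean of $y_u$ is $\prod_j\beta_{j,u+k_j}$. The factors in this product are themselves independent, since the $j$th depends only on $z_j$.

Conditioning cannot increase entropy. Applying (3), averaging over the independent shifts $k_j$, and using (5), we get

$$
1-H(y_u\mid y_{<u},Y,k)\ \le\ \prod_{j=1}^t\Big(\frac1N\sum_{h=1}^N\mathbb E\,\beta_{j,u+h}^2\Big)\ \le\ \Big(\frac{2m}N\Big)^t.
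$$

Since $w=\tau y$ and $\tau$ is independent of $(y,Y,k)$, summing over $u$ gives

$$
I(\tau;Y,k,w)=H(w\mid Y,k)-H(y\mid Y,k)\le N-H(y\mid Y,k)\le N\Big(\frac{4ds}N\Big)^t.
$$

Comparing with (4), and using $4\cdot18^{1/t}<17$, proves the lemma. ∎

### 3.4 Parameters

We may assume that $n$ is large. Take $t=2$ for part (a) and $t=\ell$ for part (b). Choose the largest $\ell$ with $2tN(d+1)\le n$, and pad the instance with zero coordinates.

- For (a), $d=\Theta(\log n)$ and $N=\Theta(n/\log n)$. Lemma 8 gives $\Omega(\sqrt n/\log^{3/2}n)$, and Lemma 7 gives $O(\log n\cdot\log 2M)$.
- For (b), $d=\Theta(\log^2n)$, $N=\Theta(n/\log^3n)$ and $N^{1-1/t}=N/2$. Lemma 8 gives $\Omega(n/\log^5n)$, and Lemma 7 gives $O(\log^4n\cdot\log 2M)$.

This proves Theorem 2. ∎
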